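# Selling Information as an Interested Party: A Short Proof

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider a *seller* who observes a state of nature, sells information about it to a budget-constrained *buyer* of private type, and cares about the action that the buyer then takes. The main result of Castiglioni, Bacchiocchi, Marchesi, Romano, and Gatti (2023) concerns protocols *without menus*. It is a quasi-polynomial-time algorithm that earns a fraction $\rho$ of the optimal utility, up to an additive loss $2^{-\Omega(1/\rho)}+\alpha$. The algorithm is polynomial when the number of actions or of states is fixed.

We give a short, self-contained proof of this theorem. The idea is to discretize an *upper bound* on the seller's utility rather than the utility itself. The bound is continuous in the buyer's posterior, so approximate best responses never arise, and a single algorithm achieves both running times. We also give a short proof of their result that an optimal protocol *with menus* can be computed in polynomial time.

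## 1 Introduction

Firms that sell data often have a stake in how it is used. A platform that sells a demand forecast to a retailer, for instance, may also earn a commission on what the retailer decides to stock. Such a seller wants both to collect revenue and to influence the buyer's decision.

Castiglioni et al. [7] introduced an algorithmic model of this situation. The seller charges a price, sends a signal about the state of nature, and then makes a payment that may depend on the buyer's action. If the seller can propose a menu of such offers, an optimal protocol can be found in polynomial time [7, Theorem 1]. If all buyers must receive the same offer, the problem is $\mathsf{APX}$-hard, and the main result of [7], their Theorem 11, is a *bi-criteria* approximation algorithm.

The proof of that result, to our knowledge the only one available, is long. Much of its length has one cause: the seller's utility jumps when the buyer changes action, so it behaves badly when posteriors are rounded. The proof therefore passes to principal-agent problems, allows $\epsilon$-best responses, and later converts these back to exact ones. It also develops two separate algorithms for buyers with no budget, which serve as subroutines.

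### 1.1 Original Contributions

Section 2 recalls the model. In Section 3 we treat protocols with menus. We give one explicit map from protocols to solutions of a linear program (LP), and one explicit map back. They replace the successive normalization and repair steps of [7].

In Section 4 we prove the main theorem. From [7] we keep the split of the optimal utility into three terms, each matched by a simple kind of protocol. The simplification comes from two observations.

- The only term that depends on the signaling scheme is the expectation of a difference of two convex functions of the posterior, and it involves no payments. We optimize this term directly, and introduce payments only *after* the scheme is fixed. Rounding posteriors then takes only Jensen's inequality and Hoeffding's lemma.
- Choosing the payments and choosing the price are instances of the same one-parameter pricing problem. One telescoping sum handles both.

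Table 1 compares the two proofs. Ours uses no result of [7] and no result from contract theory.

| Step | Proof in [7] | This paper |
|---|---|---|
| Passing to principal-agent problems | Lemma 5 | not needed |
| From $\epsilon$-best to exact responses | Corollary 3, based on [12] | not needed |
| Algorithms for buyers with no budget | Theorems 7 and 8 | not needed |
| Rounding posteriors | Lemmas 6 and 8 | Lemma 4 |
| Choosing payments | Corollary 2, based on the proof in [9] | Lemma 5 |
| Choosing the price | a separate bucketing argument | Lemma 5 |

*Table 1: Ingredients of the two proofs of the main theorem.*

Our argument also closes a small gap. In the proof of [7, Theorem 11], the price of full information is checked against the buyer's willingness to pay, but not against the buyer's budget. We cap the value of information at the budget, and show that the upper bound still holds.

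We do not revisit the hardness results of [7] or its other special cases. All proofs are in the Appendix.

### 1.2 Related Works

Babaioff et al. [2] began the algorithmic study of selling information. Chen et al. [10] added budgets and used mechanisms in which the buyer deposits money that is partly returned. Cai and Velegkas [5] compute optimal menus of experiments by linear programming, and Bergemann et al. [4] study how well selling full information approximates them. In these works the seller is indifferent to the buyer's action. The LP of Section 3 is a compact form of the one in [7], whose linearization of payments also appears in [13].

Our signaling schemes are those of Bayesian persuasion [16]. Replacing a distribution by the empirical distribution of a few samples goes back to Althöfer [1] and Lipton et al. [17]. Cheng et al. [6] apply this idea to signaling with Lipschitz objectives, and Lemma 4 is an instance of their method. What is new is the objective to which we apply it.

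Finally, Lemma 5 is a known argument. It is essentially the analysis of a single price by Balcan et al. [3]. For linear contracts, related arguments are due to Dütting et al. [11], Guruganesh et al. [14], and Castiglioni et al. [9], from whom the shares $1-2^{-i}$ are taken. Castiglioni and Chen [8] study the joint design of signals and contracts when actions are hidden.

## 2 Preliminaries

There are a set $\Theta$ of $d$ states, a set $\mathcal A$ of $m$ actions, and a set $\mathcal K$ of $n$ buyer types. The state $\theta\sim\mu$ and the type $k\sim\lambda$ are independent, and both distributions are commonly known. Only the seller observes the state, and only the buyer observes the type. Type $k$ has budget $b_k\ge0$. If it plays $a$ in state $\theta$, it gets $u^k_\theta(a)\in[0,1]$ and the seller gets $u^{\mathsf s}_\theta(a)\in[0,1]$. Money is added to these utilities.

All data are rational, and $\mathcal I$ is the size of the instance. By deleting states and duplicating an action if necessary, we assume that $\mu$ has full support and that $m\ge2$.

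For $x\in\mathbb R^\Theta_+$, let $u^k(x,a):=\sum_\theta x_\theta u^k_\theta(a)$, and define $u^{\mathsf s}(x,a)$ likewise. For a belief $\xi\in\Delta_\Theta$, let
$$
f_k(\xi):=\max_{a\in\mathcal A}u^k(\xi,a),\qquad
g_k(\xi):=\max_{a\in\mathcal A}\big[u^k(\xi,a)+u^{\mathsf s}(\xi,a)\big].
$$
These are the best utility of type $k$ alone and the best total utility of the two parties. Both functions are convex, and $g_k\ge f_k$.

**Definition 1 (Offer).** An *offer* $(\phi,p,\pi)$ consists of a signaling scheme $\phi:\Theta\to\Delta_{\mathcal S}$ with a finite signal set $\mathcal S$, a price $p\ge0$, and a payment function $\pi:\mathcal S\times\mathcal A\to\mathbb R_+$.

A buyer who accepts an offer pays $p$, observes $s\sim\phi_\theta$, plays an action $a$, and receives $\pi(s,a)$ from the seller. The buyer plays a best response, so the value of the offer to type $k$ is
$$
V_k(\phi,p,\pi):=\sum_{s\in\mathcal S}\max_{a\in\mathcal A}\sum_{\theta\in\Theta}\mu_\theta\phi_\theta(s)\big[u^k_\theta(a)+\pi(s,a)\big]-p .
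$$
As in [7], all ties, whether between actions or between accepting and declining, are broken in favor of the seller.

### 2.1 Protocols with Menus

A *protocol with menus* specifies an offer $(\phi^j,p_j,\pi_j)$ for each type $j$, with $p_j\le b_j$. Write $V_{k,j}:=V_k(\phi^j,p_j,\pi_j)$. The protocol must be *incentive compatible* (IC) and *individually rational* (IR):
$$
V_{k,k}\ge V_{k,j}\quad\text{and}\quad V_{k,k}\ge f_k(\mu)\qquad\forall k,j\in\mathcal K .
$$
The seller's expected utility is computed with each type accepting its own offer.

### 2.2 Protocols without Menus

A *protocol without menus* is a single offer $(\phi,p,\pi)$. Type $k$ accepts it if $p\le b_k$ and $V_k(\phi,p,\pi)\ge f_k(\mu)$, subject to the tie-breaking rule. Otherwise the type plays a best response $a$ to the prior, and the seller gets $N_k:=u^{\mathsf s}(\mu,a)$. We let $\mathrm{OPT}$ be the supremum of the seller's expected utility over all protocols without menus.

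A signaling scheme induces a finitely supported distribution $\gamma$ over posteriors, with mean $\mu$. We call such distributions *consistent*. Conversely, a consistent $\gamma$ is induced by the scheme $\phi_\theta(\xi)=\gamma_\xi\,\xi_\theta/\mu_\theta$, whose signals are the posteriors themselves.

## 3 Computing an Optimal Protocol with Menus

We describe offer $j$ by two sets of variables. The vector $x_{j,a}\in\mathbb R_+^\Theta$ lists the joint probabilities of each state and of type $j$ playing $a$. The number $l_{j,a}\ge0$ is the probability-weighted refund for following the recommendation $a$, after a deposit of $b_j$. Define
$$
\begin{aligned}
U_k&:=\sum_{a\in\mathcal A}\big[u^k(x_{k,a},a)+l_{k,a}\big]-b_k,\\
W_{k,j}&:=\sum_{a\in\mathcal A}\max_{a'\in\mathcal A}\big[u^k(x_{j,a},a')+l_{j,a}\mathbf 1\{a'=a\}\big]-b_j .
\end{aligned}
$$
Thus $U_k$ is what type $k$ gets by obeying its own offer, and $W_{k,j}$ is the most it can get from offer $j$. Consider the problem
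$$
\begin{aligned}
\max_{x,\,l\ \ge\ 0}\quad&\sum_{k\in\mathcal K}\lambda_k\Big(b_k+\sum_{a\in\mathcal A}\big[u^{\mathsf s}(x_{k,a},a)-l_{k,a}\big]\Big)\\
\text{s.t.}\quad&U_k\ge W_{k,j},\qquad U_k\ge f_k(\mu),\qquad\sum_{a\in\mathcal A}x_{k,a}=\mu\qquad\forall k,j\in\mathcal K .
\end{aligned}\tag{1}
$$
The constraint with $j=k$ already says that obeying is optimal. We first show that Problem (1) captures every protocol.

**Lemma 1.** *Every IC and IR protocol yields a feasible solution to Problem (1) whose value is the seller's expected utility.*

In the other direction, a solution may attach a positive refund to a recommendation of probability zero. The proof in [7] moves such refunds one at a time. We instead pay their total unconditionally, which leaves the value of every offer to every type unchanged.

**Lemma 2.** *From any feasible solution to Problem (1), one can compute in polynomial time an IC and IR protocol whose seller's expected utility is at least the value of the solution.*

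Since Problem (1) can be written as an LP, we obtain the following.

**Theorem 1** ([7, Theorem 1]). *A seller-optimal protocol with menus exists and can be computed in polynomial time.*

## 4 Approximating an Optimal Protocol without Menus

### 4.1 An Upper Bound on the Seller's Utility

Let $e_\theta$ be the belief concentrated on $\theta$. For a consistent $\gamma$ and a type $k$, define
$$
G(\gamma):=\mathbb E_{k\sim\lambda,\ \xi\sim\gamma}\big[g_k(\xi)-f_k(\xi)\big],\qquad
v_k:=\min\Big\{b_k,\ \sum_{\theta\in\Theta}\mu_\theta f_k(e_\theta)-f_k(\mu)\Big\}.
$$
The quantity $G(\gamma)$ is the total utility available under $\gamma$ beyond what the buyer can secure alone. The number $v_k$ is the most that type $k$ is able and willing to pay for full information. It lies in $[0,1]$, since $f_k$ is convex with values in $[0,1]$.

**Lemma 3.** *If the signaling scheme of a protocol without menus induces $\gamma$, then the seller's expected utility is at most $\mathbb E_k[N_k]+G(\gamma)+\mathbb E_k[v_k]$.*

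Only the middle term depends on the protocol, and it can be nearly maximized over a small set of posteriors. Let $\Xi_q\subseteq\Delta_\Theta$ be the set of *$q$-uniform* posteriors, whose coordinates are multiples of $1/q$. Each one is the empirical distribution of $q$ states and is determined by $d$ counts, so $|\Xi_q|\le\min\{d^q,(q+1)^d\}$.

**Lemma 4.** *For every consistent $\gamma$ and every integer $q\ge1$, there is a consistent $\gamma'$ supported on $\Xi_q$ such that $G(\gamma')\ge G(\gamma)-\sqrt{\ln m/(2q)}$.*

### 4.2 A Bi-criteria Approximation Algorithm

It remains to turn the last two terms of Lemma 3 into utility for the seller. For an integer $L\ge1$, let $T_L:=\{2^{-1},\dots,2^{-L}\}$. The next lemma concerns a customer who chooses among options of value $c_i$ and quantity $r_i$, paying $t$ per unit.

**Lemma 5.** *Let $(c_i,r_i)_{i\in J}$ be a finite family of random pairs on a finite probability space, with $r_i\in[0,1]$, and let*
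$$F(t):=\mathbb E\Big[\max_{i\in J}\,(c_i-t\,r_i)\Big].$$
*Suppose that for each $t\in T_L$ some choice $i(t)$ of maximizer satisfies $t\,\mathbb E[r_{i(t)}]\le M$. Then $F(0)-F(1)\le LM+2^{-L}$.*

We can now state the algorithm.

**Algorithm 1.** Given $\alpha>0$ and $\rho\in(0,1/6]$, set $q:=\big\lceil\lceil\log_2m\rceil/\alpha^2\big\rceil$ and $L:=\lfloor(1-\rho)/(2\rho)\rfloor$.

1. Compute a consistent $\gamma^*$ supported on $\Xi_q$ that maximizes $G$.
2. Return the best for the seller of the following $2L+1$ protocols.
   - The *null protocol*: no information, no price, and no payments.
   - For each $t\in T_L$, the *sharing protocol*: scheme $\gamma^*$, no price, and payments $\pi(\xi,a)=(1-t)\,u^{\mathsf s}(\xi,a)$.
   - For each $t\in T_L$, the *posted-price protocol*: full information, price $t$, and no payments.

The three kinds of protocol account for the three terms of Lemma 3, in order. This gives the main theorem.

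**Theorem 2** ([7, Theorem 11], with explicit constants). *For every $\alpha>0$ and $\rho\in(0,1/6]$, Algorithm 1 returns a protocol without menus whose seller's expected utility is at least*
$$\rho\,\mathrm{OPT}-2^{-1/(2\rho)}-\alpha .$$
*It runs in time polynomial in $\mathcal I$, $1/\rho$, $q$, and $\min\{d^q,(q+1)^d\}$. For fixed $\alpha$ and $\rho$, this is both $\mathcal I^{O(\log m)}$ and $\mathcal I^{O(d)}$. In particular, it is polynomial when either $m$ or $d$ is fixed.*

## A Proofs Omitted from Section 3

**Proof of Lemma 1.** Run offer $j$, and let $a_j$ be the action that type $j$ plays after the signal $s$. Set
$$
x_{j,a}(\theta):=\Pr[\theta,\ a_j=a],\qquad
l_{j,a}:=\mathbb E\big[(\pi_j(s,a)+b_j-p_j)\,\mathbf 1\{a_j=a\}\big]\ge0 .
$$
Then $\sum_ax_{j,a}=\mu$ and $\sum_al_{j,a}-b_j=\mathbb E[\pi_j(s,a_j)]-p_j$. Hence $U_j=V_{j,j}$, and the objective equals the seller's expected utility.

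Fix $k$ and $j$, and let $\sigma(a)$ attain the maximum in the term of $W_{k,j}$ indexed by $a$. Since $\pi_j\ge0$ and $p_j\le b_j$,
$$
\begin{aligned}
W_{k,j}&=\mathbb E\big[u^k_\theta(\sigma(a_j))+(\pi_j(s,a_j)+b_j-p_j)\,\mathbf 1\{\sigma(a_j)=a_j\}\big]-b_j\\
&\le\mathbb E\big[u^k_\theta(\sigma(a_j))+\pi_j(s,\sigma(a_j))\big]-p_j\ \le\ V_{k,j}.
\end{aligned}
$$
The last step holds because $\sigma(a_j)$ depends only on the signal. The constraints of (1) now follow from IC and IR. ∎

**Proof of Lemma 2.** Let $w_{j,a}:=\sum_\theta x_{j,a}(\theta)$ and $z_j:=\sum_{a:\,w_{j,a}=0}l_{j,a}$. Offer $j$ uses as signals the actions $a$ with $w_{j,a}>0$, and sets
$$
\phi^j_\theta(a):=\frac{x_{j,a}(\theta)}{\mu_\theta},\qquad p_j:=b_j,\qquad
\pi_j(a,a'):=z_j+\frac{l_{j,a}}{w_{j,a}}\,\mathbf 1\{a'=a\}.
$$
The terms of $W_{k,j}$ with $w_{j,a}=0$ sum to $z_j$, which is exactly the unconditional payment. Therefore $V_{k,j}=W_{k,j}$. In the same way, a type $k$ that obeys its own offer is paid $\sum_al_{k,a}$ in expectation and has utility $U_k$.

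It follows that $V_{k,k}\ge U_k\ge\max\{V_{k,j},f_k(\mu)\}$ for all $j$. So the protocol is IC and IR, and taking $j=k$ shows that obeying is a best response. Under obedience the seller's expected utility equals the objective of (1), and tie-breaking can only increase it. ∎

**Proof of Theorem 1.** Replace each maximum in $W_{k,j}$ by a new variable, constrained to be at least each of its $m$ arguments. This turns (1) into an equivalent LP of polynomial size. The LP is feasible, by Lemma 1 applied to the menu with no information, prices, or payments. Its objective is at most $1+\max_kb_k$. Compute an optimal solution and apply Lemma 2. By Lemma 1, no IC and IR protocol does better. ∎

## B Proofs Omitted from Section 4

**Proof of Lemma 3.** Let $\xi\sim\gamma$ be the posterior. The terms $N_k$, $\mathbb E[g_k(\xi)-f_k(\xi)]$, and $v_k$ are non-negative, so it suffices to show that the seller gets at most their sum from each type $k$. A type that declines yields $N_k$.

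Suppose that type $k$ accepts, and let $S$ and $B$ be the expected utilities of the seller and the buyer. Transfers cancel, so $S+B\le\mathbb E[g_k(\xi)]$. Acceptance gives $B\ge f_k(\mu)$. Also $B\ge\mathbb E[f_k(\xi)]-b_k$, because the price is at most $b_k$ and payments are non-negative. Hence
$$
S\le\mathbb E[g_k(\xi)-f_k(\xi)]+\min\big\{b_k,\ \mathbb E[f_k(\xi)]-f_k(\mu)\big\}.
$$
By convexity, $\mathbb E[f_k(\xi)]\le\mathbb E\big[\sum_\theta\xi_\theta f_k(e_\theta)\big]=\sum_\theta\mu_\theta f_k(e_\theta)$. So the minimum is at most $v_k$. ∎

**Proof of Lemma 4.** Draw $\xi\sim\gamma$, and then draw $q$ independent states from $\xi$. Let $\tilde\xi\in\Xi_q$ be their empirical distribution, and let $\gamma'$ be the law of $\tilde\xi$. Since $\mathbb E[\tilde\xi\mid\xi]=\xi$, the distribution $\gamma'$ is consistent, and Jensen's inequality gives $\mathbb E[g_k(\tilde\xi)]\ge\mathbb E[g_k(\xi)]$.

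Now fix $k$ and $\xi$, and put $Z_a:=u^k(\tilde\xi,a)-u^k(\xi,a)$. Then $f_k(\tilde\xi)\le f_k(\xi)+\max_aZ_a$. Hoeffding's lemma [15] states that $\mathbb E[e^{\eta(X-\mathbb EX)}]\le e^{\eta^2/8}$ for every real $\eta$ and every random variable $X\in[0,1]$. Each $Z_a$ is the centered average of $q$ independent such variables, so $\mathbb E[e^{\eta Z_a}]\le e^{\eta^2/(8q)}$. With $\eta:=\sqrt{8q\ln m}$, Jensen's inequality gives
$$
\mathbb E\Big[\max_aZ_a\Big]\le\frac1\eta\ln\sum_{a}\mathbb E\big[e^{\eta Z_a}\big]\le\frac{\ln m}{\eta}+\frac{\eta}{8q}=\sqrt{\frac{\ln m}{2q}} .
$$
Averaging over $k$ and $\xi$ proves the lemma. ∎

**Proof of Lemma 5.** For $t\in T_L$, using the option $i(t)$ at price $2t$ shows that
$$F(2t)\ge F(t)-t\,\mathbb E[r_{i(t)}]\ge F(t)-M .$$
Summing over $T_L$ gives $F(2^{-L})-F(1)\le LM$. Finally, $F(0)-F(2^{-L})\le2^{-L}$ because $r_i\le1$. ∎

**Proof of Theorem 2.** Let $M$ be the seller's expected utility in the returned protocol. In every candidate protocol, each type gives the seller non-negative expected utility, so $M\ge0$. We bound the three terms of Lemma 3 in turn.

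*Null protocol.* It earns $\mathbb E_k[N_k]$, so $\mathbb E_k[N_k]\le M$.

*Sharing protocols.* Draw $k\sim\lambda$ and $\xi\sim\gamma^*$. Take the actions as options, with
$$c_a:=u^k(\xi,a)+u^{\mathsf s}(\xi,a),\qquad r_a:=u^{\mathsf s}(\xi,a).$$
Then $F(0)-F(1)=G(\gamma^*)$. In the sharing protocol with parameter $t$, every type can afford to accept and weakly prefers to, since the offer is free and payments are non-negative. A buyer who accepts plays a maximizer $a(t)$ of $c_a-t\,r_a$ and leaves $t\,r_{a(t)}$ to the seller. An indifferent type declines only if this gives the seller at least as much. Hence $t\,\mathbb E[r_{a(t)}]\le M$, and Lemma 5 gives
$$G(\gamma^*)\le LM+2^{-L}.$$

*Posted-price protocols.* Draw $k\sim\lambda$. Take the two options $(v_k,1)$ and $(0,0)$, choosing the first exactly when $v_k\ge t$. Since $v_k\in[0,1]$, we have $F(0)-F(1)=\mathbb E_k[v_k]$. A type with $v_k\ge t$ can afford full information at price $t$ and weakly prefers to buy it. By the tie-breaking rule, such a type gives the seller at least $t$. Hence $t\Pr[v_k\ge t]\le M$, and Lemma 5 gives
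$$\mathbb E_k[v_k]\le LM+2^{-L}.$$

*Combining the bounds.* By Lemma 4 and the choice of $q$, every consistent $\gamma$ satisfies $G(\gamma)\le G(\gamma^*)+\alpha$. Lemma 3 then gives
$$
\mathrm{OPT}\le(2L+1)\,M+2^{1-L}+\alpha .
$$
By the choice of $L$, we have $2L+1\le1/\rho$ and $L>\frac1{2\rho}-\frac32$. The second inequality implies $2^{1-L}\le6\cdot2^{-1/(2\rho)}$. Multiplying the bound on $\mathrm{OPT}$ by $\rho\le1/6$ yields $M\ge\rho\,\mathrm{OPT}-2^{-1/(2\rho)}-\alpha$.

*Running time.* Step 1 maximizes a linear function of $(\gamma_\xi)_{\xi\in\Xi_q}$ subject to $\gamma\ge0$ and $\sum_\xi\gamma_\xi\,\xi=\mu$. This LP is feasible because $\Xi_q$ contains every $e_\theta$, and bounded because the constraints force $\sum_\xi\gamma_\xi=1$. Step 2 evaluates $2L+1\le1/\rho$ protocols exactly, by going through all types, signals, and actions. Both steps take time polynomial in $\mathcal I$, $1/\rho$, $q$, and $|\Xi_q|\le\min\{d^q,(q+1)^d\}$. For fixed $\alpha$ we have $q=O(\log m)$, so $d^q\le\mathcal I^{O(\log m)}$ and $(q+1)^d\le\mathcal I^{O(d)}$. ∎
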